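# A DIRECT PROOF OF THE HOLMES–PERKINS CRITERION FOR CONVERGENCE OF MEASURE-VALUED PROCESSES

Claude

*Autonomous unpublished manuscript*

Holmes and Perkins showed that the finite-dimensional distributions of a sequence of measure-valued processes converge if the mixed moments converge on a convergence-determining class and the limiting masses have an exponential moment. We give a short proof of their theorem from Taylor's formula, the Stone–Weierstrass theorem and the portmanteau theorem. It uses no tightness, no subsequences and no uniqueness theorem for moments or Laplace transforms. We also shorten the two applications to the canonical measure of super-Brownian motion.

*AMS subject classifications.* Primary 60G57; secondary 60B10, 60F05, 60K35.
*Key words and phrases.* Method of moments, $r$-point functions, random measures, super-Brownian motion.

## 1. Motivation

For a critical lattice model in high dimensions, the quantities that can be computed asymptotically are usually the $r$-point functions. Oriented percolation [7] is the standard example, and unoriented percolation is a recent one (see [4]). A general theorem is then needed to pass from these moments to convergence in law. For measure-valued processes, this is Theorem 2.6 of Holmes and Perkins [8].

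Their proof produces subsequential limits by compactness and then shows that only one limit is possible. But the limit is given in advance, so it need not be constructed or identified. The proof below considers the functions whose integrals converge to the right value, and enlarges this class three times. It reaches the full theorem in about a page.

## 2. Introduction

For a separable metric space $E$, let $M_F(E)$ be the finite Borel measures on $E$ with the weak topology, and write $\stackrel{w}{\Longrightarrow}$ for convergence in it. Let $D$ be the Skorokhod space of cadlag paths $X:[0,\infty)\to M_F(\mathbb R^d)$. For $\vec t\in[0,\infty)^l$, put $\pi_{\vec t}(X)=\vec X_{\vec t}=(X_{t_1},\dots,X_{t_l})$. We abbreviate $\int\phi\,dX_t$ to $X_t(\phi)$ and $\int G\,d\mu$ to $E_\mu[G]$. The nonnegative bounded continuous functions on $\mathbb R^d$ form the set $C_b^+$, and $\mathcal D_F$ is the discontinuity set of a function $F$.

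Let $S=\inf\{s>0:X_s=0_M\}$, where $0_M$ is the zero measure. The canonical measure $\mathbb N_0$ of super-Brownian motion is a $\sigma$-finite measure on $D$, and we need two facts about it ([12], Theorems II.7.2 and II.7.3). Almost every path is continuous, starts at $0_M$ and equals $0_M$ from time $S$ on. Also, for $b>0$ and Borel $A\subset(0,\infty)$,

$$\mathbb N_0(X_b(1)\in A)=(2/b)^2\int_A e^{-2x/b}\,dx. \tag{1}$$

In particular, the events $\{S>b\}$ and $\{X_b(1)>0\}$ agree $\mathbb N_0$-a.e. and have mass $2/b$.

**Definition 2.1** (*Convergence of f.d.d.*). Put $\nu^\varepsilon=\nu(\,\cdot\,,S>\varepsilon)$ for a measure $\nu$ on $D$. Then $\mu_n\stackrel{f.d.d.}{\Longrightarrow}\mathbb N_0$ means that $\mu_n^\varepsilon\pi_{\vec t}^{-1}\stackrel{w}{\Longrightarrow}\mathbb N_0^\varepsilon\pi_{\vec t}^{-1}$ for all $\varepsilon>0$ and all finite vectors of times $\vec t$.

**Definition 2.2.** A class of bounded continuous functions on $\mathbb R^d$ is *convergence determining* if, for $\nu_n,\nu\in M_F(\mathbb R^d)$, the convergence $\nu_n(\phi)\to\nu(\phi)$ for all $\phi$ in the class forces $\nu_n\stackrel{w}{\Longrightarrow}\nu$.

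By Lévy's continuity theorem, the functions $\phi_k(x)=e^{ik\cdot x}$, $k\in\mathbb R^d$, form such a class. Convergence of the Fourier transforms of the $r$-point functions, with $r=l+1$, is the condition

$$E_{\mu_n}\Big[\prod_{i=1}^l X_{t_i}(\phi_{k_i})\Big]\to E_{\mathbb N_0}\Big[\prod_{i=1}^l X_{t_i}(\phi_{k_i})\Big]\quad\text{for } l\ge1,\ k_i\in\mathbb R^d,\ \vec t\in[0,\infty)^l\setminus\{\vec 0\}. \tag{2}$$

The case $\vec t=\vec0$ is also assumed in [8], but is not needed. The results below carry the same numbers as in that paper.

**Proposition 2.3.** *Assume that $\mu_n\in M_F(D)$ satisfy (2). Fix $s,\lambda>0$, $m\ge1$ and $\vec t\in[0,\infty)^m$. Let $F:M_F(\mathbb R^d)^m\to\mathbb C$ be Borel, with $\mathbb N_0\pi_{\vec t}^{-1}(\mathcal D_F)=0$ and $|F|\le Q$, where $Q(\vec Y)$ is a real polynomial in $Y_1(1),\dots,Y_m(1)$. Then*

$$E_{\mu_n}[X_s(1)F(\vec X_{\vec t})]\to E_{\mathbb N_0}[X_s(1)F(\vec X_{\vec t})], \tag{3}$$

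$$E_{\mu_n}[F(\vec X_{\vec t})I_{\{X_s(1)>\lambda\}}]\to E_{\mathbb N_0}[F(\vec X_{\vec t})I_{\{X_s(1)>\lambda\}}]. \tag{4}$$

The second proposition involves two conditions on the extinction time:

$$\mu_n(S>\varepsilon)\to\mathbb N_0(S>\varepsilon)\quad\text{for all }\varepsilon>0, \tag{5}$$

$$\mu_n(S\le\varepsilon,\ X_\varepsilon(1)>\lambda)\to0\quad\text{for all }\varepsilon,\lambda>0. \tag{6}$$

**Proposition 2.4.** *Assume that $\mu_n\in M_F(D)$ satisfy (2). Then $\mu_n\stackrel{f.d.d.}{\Longrightarrow}\mathbb N_0$ if and only if (5) and (6) hold.*

Condition (6) is automatic when an extinct population stays extinct, as in all the models considered in [8]. That property is not listed in their Proposition 2.4, but it is used in their display (32). Remark 4.1 shows that (6) cannot be omitted for arbitrary measures on $D$.

Both propositions rest on the main theorem, which concerns a general class of test functions.

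**Assumption 2.5.** The class $\mathcal F$ of bounded continuous functions $\mathbb R^d\to\mathbb C$ is convergence determining, $1\in\mathcal F$, and $\bar\phi\in\mathcal F$ whenever $\phi\in\mathcal F$.

**Theorem 2.6** (Holmes and Perkins). *Let $\mu_n,\mu\in M_F(D)$ satisfy the following for all $l\ge0$ and $\vec t\in[0,\infty)^l$:*

1. *for some $\delta=\delta(\vec t)>0$, the integral $E_\mu[e^{\sum_i\theta_iX_{t_i}(1)}]$ is finite whenever all $\theta_i<\delta$;*
2. *for all $\phi_1,\dots,\phi_l\in\mathcal F$, there is convergence to a finite limit,*

$$E_{\mu_n}\Big[\prod_{i=1}^lX_{t_i}(\phi_i)\Big]\to E_\mu\Big[\prod_{i=1}^lX_{t_i}(\phi_i)\Big]. \tag{7}$$

*Then $\mu_n\pi_{\vec t}^{-1}\stackrel{w}{\Longrightarrow}\mu\pi_{\vec t}^{-1}$ for all $l\ge1$ and $\vec t\in[0,\infty)^l$.*

Times may be repeated in (7), and the case $l=0$ says that $\mu_n(D)\to\mu(D)$.

The proof in [8] has six lemmas. They involve Prohorov's theorem, compact subsets of $M_F(\mathbb R^d)$, uniform integrability along subsequences, determining classes on product spaces, a monotone class theorem and analytic continuation in several variables. Our proof of the theorem uses none of these.

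The method of moments for random measures goes back to Zessin [13]. The shortest related proof we know is that of Foutel-Rodier ([6], Theorem 4.2), for random metric measure spaces under the weaker Carleman condition. It takes weak convergence of the moment measures as a hypothesis. It also relies on the classical method of moments and on the fact that polynomials determine convergence in law for spaces of unit mass. Similarly, once Lemma 3.1 below is available, one could finish by quoting the classical method of moments and the convergence criteria for random measures in Chapter 4 of [9]. That would leave the tightness and uniqueness arguments inside the quoted theorems, whereas the proof here dispenses with them.

Each of our steps has a precedent, and the contribution lies in combining them. Varying one test function at a time, as in Lemma 3.1, is the device used for separating classes in Proposition 3.4.6 of [5]. Lemma 3.2 adapts the repeated Taylor expansion in the textbook proof of moment uniqueness ([1], Theorem 30.1). In both cases we apply the device to the sequence itself, so that it gives convergence instead of uniqueness. Lemma 3.3 is an instance of a theorem of Le Cam [10], and we prove it by embedding in a cube, as in [3, 11]. In Section 4, weighting by $X_s(1)$ and then dividing by it are taken from [8]. Proposition 2.4 follows the usual passage from vague to weak convergence (compare [6], Proposition 3.1).

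Section 3 contains the proof of the theorem, and Section 4 deduces the two propositions.

## 3. Proof of Theorem 2.6

The theorem is the combination of three lemmas. Lemma 3.1 extends (7) to test functions in $C_b^+$. Lemma 3.2 passes from moments to exponentials, and Lemma 3.3 from exponentials to weak convergence. The hypotheses of the theorem are assumed throughout this section.

We use the portmanteau theorem in the following form ([2], Section 2, after normalization). For finite Borel measures on a metric space, $\nu_n\stackrel{w}{\Longrightarrow}\nu$ if and only if the total masses converge to that of $\nu$ and $\limsup_n\nu_n(C)\le\nu(C)$ for all closed $C$. In that case $\int F\,d\nu_n\to\int F\,d\nu$ for every bounded Borel $F$ with $\nu(\mathcal D_F)=0$.

Let $\mathcal H$ be the vector space of measurable $G:D\to\mathbb C$ that are integrable under $\mu$ and under $\mu_n$ for all large $n$, and satisfy $E_{\mu_n}[G]\to E_\mu[G]$. It contains the constants. For measurable $G$ we have the rule

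$$\text{if } P_N,R_N\in\mathcal H,\quad |G-P_N|\le R_N\quad\text{and}\quad E_\mu[R_N]\to0,\quad\text{then } G\in\mathcal H. \tag{8}$$

Indeed, $|G|\le|P_1|+R_1$ gives the integrability, and $\limsup_n|E_{\mu_n}[G]-E_\mu[G]|\le2E_\mu[R_N]$ for each $N$.

**Lemma 3.1.** *If $\vec t\in[0,\infty)^l$ and $f_1,\dots,f_l\in C_b^+$, then $\prod_{i=1}^lX_{t_i}(f_i)\in\mathcal H$.*

PROOF. Let $V^+$ be the set of nonnegative functions in the complex linear span of $\mathcal F$. Each $\phi\in\mathcal F$ is a linear combination of $1$, $\|\phi\|_\infty+\operatorname{Re}\phi$ and $\|\phi\|_\infty+\operatorname{Im}\phi$. These three functions lie in $V^+$ by Assumption 2.5.

We show by induction on $j=0,\dots,l$ that the product is in $\mathcal H$ whenever $f_i\in C_b^+$ for $i\le j$ and $f_i\in V^+$ for $i>j$. The case $j=0$ follows from (7) by multilinearity. For $j\ge1$, fix such functions $f_i$, $i\ne j$, and set

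$$\nu_n(A)=E_{\mu_n}\Big[X_{t_j}(A)\prod_{i\ne j}X_{t_i}(f_i)\Big],\qquad \nu(A)=E_{\mu}\Big[X_{t_j}(A)\prod_{i\ne j}X_{t_i}(f_i)\Big].$$

These are nonnegative measures on $\mathbb R^d$. They are finite for large $n$, by (7) with all $\phi_i=1$. The case $j-1$ says that $\nu_n(f)\to\nu(f)$ for $f\in V^+$, and hence for $f\in\mathcal F$. As $\mathcal F$ is convergence determining, the same holds for every $f\in C_b^+$. This is the case $j$. $\square$

**Lemma 3.2.** *If $\vec t\in[0,\infty)^l$ and $f_1,\dots,f_l\in C_b^+$, then $e^{-\sum_iX_{t_i}(f_i)}\in\mathcal H$.*

PROOF. Choose an integer $q\ge1$ with $2\|f_i\|_\infty<q\,\delta(\vec t)$ for all $i$, and put $Z=q^{-1}\sum_iX_{t_i}(f_i)$. Then $Z\ge0$ and $E_\mu[e^{2Z}]<\infty$. We show by induction on the integer $p\ge0$ that

$$Z^ke^{-pZ}\in\mathcal H\quad\text{for all integers }k\ge0. \tag{9}$$

For $p=0$, expand $Z^k$ and use Lemma 3.1. Suppose that (9) holds for $p$. Taylor's formula for $e^{-Z}$, multiplied by $Z^ke^{-pZ}\le Z^k$, gives

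$$\Big|Z^ke^{-(p+1)Z}-\sum_{j=0}^{N-1}\frac{(-1)^j}{j!}Z^{k+j}e^{-pZ}\Big|\le\frac{Z^{k+N}}{N!}\equiv R_N.$$

The sum is in $\mathcal H$ by the induction hypothesis, and $R_N\in\mathcal H$ by the case $p=0$. Moreover $E_\mu[R_N]\to0$, because

$$\sum_{N\ge0}E_\mu[R_N]=E_\mu[Z^ke^Z]\le k!\,E_\mu[e^{2Z}]<\infty.$$

So (8) gives (9) for $p+1$. The lemma is the case $k=0$, $p=q$. $\square$

**Lemma 3.3.** *If $l\ge1$ and $\vec t\in[0,\infty)^l$, then $\mu_n\pi_{\vec t}^{-1}\stackrel{w}{\Longrightarrow}\mu\pi_{\vec t}^{-1}$.*

PROOF. Let $g_0=1$, and let $g_1,g_2,\dots$ be a uniformly dense sequence in the set of compactly supported functions in $C_b^+$. The class $\{g_j\}$ is convergence determining, since vague convergence and convergence of the total mass together give weak convergence. Let $K=[0,1]^{\{1,\dots,l\}\times\mathbb Z_+}$, with a metric $\rho$ for the product topology, and define the continuous map

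$$J:M_F(\mathbb R^d)^l\to K,\qquad J(\vec Y)=\big(e^{-Y_i(g_j)}\big)_{i,j}.$$

By the choice of the $g_j$, the convergence $J(\vec Y^{(k)})\to J(\vec Y)$ implies $\vec Y^{(k)}\to\vec Y$.

Every monomial in the coordinates of $J(\vec X_{\vec t})$ is an exponential as in Lemma 3.2, so it lies in $\mathcal H$. By the Stone–Weierstrass theorem, every continuous $h:K\to\mathbb R$ is a uniform limit of polynomials in the coordinates. Hence $h(J(\vec X_{\vec t}))\in\mathcal H$, by (8) with constant $R_N$.

Let $C\subset M_F(\mathbb R^d)^l$ be closed and nonempty, and put $h_N(z)=(1-N\rho(z,J(C)))^+$. Since $\rho(J(\vec Y),J(C))=0$ exactly when $\vec Y\in C$, we have $h_N\circ J\downarrow I_C$. Therefore

$$\limsup_n\mu_n(\vec X_{\vec t}\in C)\le\inf_NE_\mu[h_N(J(\vec X_{\vec t}))]=\mu(\vec X_{\vec t}\in C).$$

As $\mu_n(D)\to\mu(D)$, the portmanteau theorem proves the lemma, and with it Theorem 2.6. $\square$

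## 4. Applications of Theorem 2.6

We now take $\mathcal F=\{\phi_k:k\in\mathbb R^d\}$. The required exponential moment comes directly from (1), so the Markov property of $\mathbb N_0$, used for this purpose in [8], is not needed.

PROOF OF PROPOSITION 2.3. Put $d\hat\mu_n=X_s(1)\,d\mu_n$ and $d\hat\mu=X_s(1)\,d\mathbb N_0$. Given times $u_1,\dots,u_l\ge0$, set $u_0=s$ and take $\delta>0$ with $l\delta\max_iu_i<2$. Bounding each of $X_{u_0}(1),\dots,X_{u_l}(1)$ by the largest of them gives

$$X_s(1)\,e^{\delta\sum_{i=1}^lX_{u_i}(1)}\le\sum_{i=0}^lX_{u_i}(1)\,e^{l\delta X_{u_i}(1)}.$$

Terms with $u_i=0$ vanish $\mathbb N_0$-a.e., and the others are $\mathbb N_0$-integrable by (1). Thus $\hat\mu$ is finite, has finite mixed moments and satisfies the first hypothesis of Theorem 2.6. Since $X_s(1)=X_s(\phi_0)$ and $s>0$, condition (2) shows that $\hat\mu_n$ is finite for large $n$ and that the second hypothesis holds. Hence $\hat\mu_n\pi_{\vec t}^{-1}\stackrel{w}{\Longrightarrow}\hat\mu\pi_{\vec t}^{-1}$.

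Let $\mathcal H$ be the space defined in Section 3 for $\hat\mu_n$ and $\hat\mu$. Taking real and imaginary parts, we may assume that $F$ is real. Its truncation $F_N=(F\wedge N)\vee(-N)$ is bounded and $\hat\mu\pi_{\vec t}^{-1}$-a.e. continuous, so $F_N(\vec X_{\vec t})\in\mathcal H$. Also $|F-F_N|\le Q^2/N$, and $Q^2(\vec X_{\vec t})\in\mathcal H$ by (2). Rule (8) gives $F(\vec X_{\vec t})\in\mathcal H$, which is (3).

To obtain (4), apply (3) at the times $(\vec t,s)$ to the function of $(\vec Y,Y')$ that equals $F(\vec Y)/Y'(1)$ when $Y'(1)>\lambda$ and is zero otherwise. Its modulus is at most $Q(\vec Y)/\lambda$. Its discontinuities lie in $\{\vec Y\in\mathcal D_F\}\cup\{Y'(1)=\lambda\}$, which is $\mathbb N_0\pi_{(\vec t,s)}^{-1}$-null by the assumption on $F$ and (1). $\square$

PROOF OF PROPOSITION 2.4. Assume (5) and (6). Fix $\varepsilon>0$, $\vec t\in[0,\infty)^m$ and a continuous $F:M_F(\mathbb R^d)^m\to[0,1]$. For each $\lambda>0$,

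$$E_{\mu_n^\varepsilon}[F(\vec X_{\vec t})]\ge E_{\mu_n}[F(\vec X_{\vec t})I_{\{X_\varepsilon(1)>\lambda\}}]-\mu_n(S\le\varepsilon,\ X_\varepsilon(1)>\lambda).$$

Let $n\to\infty$, using (4) and (6), and then let $\lambda\downarrow0$. This yields

$$\liminf_nE_{\mu_n^\varepsilon}[F(\vec X_{\vec t})]\ge E_{\mathbb N_0}[F(\vec X_{\vec t})I_{\{X_\varepsilon(1)>0\}}]=E_{\mathbb N_0^\varepsilon}[F(\vec X_{\vec t})].$$

The same inequality for $1-F$, together with (5), gives the matching bound on the upper limit. Hence $\mu_n\stackrel{f.d.d.}{\Longrightarrow}\mathbb N_0$.

Conversely, suppose that $\mu_n\stackrel{f.d.d.}{\Longrightarrow}\mathbb N_0$. Convergence of the total masses of $\mu_n^\varepsilon$ is (5). By (1) and the portmanteau theorem, $\mu_n(S>\varepsilon,\ X_\varepsilon(1)>\lambda)$ tends to $\mathbb N_0(X_\varepsilon(1)>\lambda)$. By (4), $\mu_n(X_\varepsilon(1)>\lambda)$ has the same finite limit. Subtracting gives (6). $\square$

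**Remark 4.1.** Conditions (2) and (5) alone do not imply convergence of f.d.d. if paths may leave $0_M$ after time $S$. Let $\mu_n$ be the sum of the images of $\mathbb N_0(\,\cdot\,,S>1/n)$ under the two maps

$$X\mapsto(X_tI_{\{t\ge1/n\}})_{t\ge0}\qquad\text{and}\qquad X\mapsto X/n.$$

If some $t_i=0$, both sides of (2) vanish. Otherwise, for large $n$, the left side is $1+n^{-l}$ times the right side. So (2) holds, even at $\vec t=\vec0$. The first map produces paths with $S=0$ and the second preserves $S$, so (5) holds too. However, only the second map contributes to $\mu_n^\varepsilon$. Thus $\mu_n^\varepsilon\pi_\varepsilon^{-1}$ converges to $(2/\varepsilon)\delta_{0_M}$, which differs from $\mathbb N_0^\varepsilon\pi_\varepsilon^{-1}$.

## References

[1] Billingsley, P. (1995). *Probability and Measure*, 3rd ed. Wiley, New York.

[2] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

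[3] Blount, D. and Kouritzin, M. A. (2010). On convergence determining and separating classes of functions. *Stochastic Process. Appl.* **120** 1898–1907.

[4] Cabezas, M., Croydon, D. A., Fribergh, A. and Kawamoto, N. (2026). Range convergence and sharp one-arm asymptotics for the critical percolation cluster in high dimensions. arXiv:2607.24561.

[5] Ethier, S. N. and Kurtz, T. G. (1986). *Markov Processes: Characterization and Convergence*. Wiley, New York.

[6] Foutel-Rodier, F. (2024). Vague convergence and method of moments for random metric measure spaces. arXiv:2402.05097.

[7] van der Hofstad, R. and Slade, G. (2003). Convergence of critical oriented percolation to super-Brownian motion above 4+1 dimensions. *Ann. Inst. H. Poincaré Probab. Statist.* **39** 413–485.

[8] Holmes, M. and Perkins, E. (2007). Weak convergence of measure-valued processes and $r$-point functions. *Ann. Probab.* **35** 1769–1782. arXiv:0710.2998.

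[9] Kallenberg, O. (2017). *Random Measures, Theory and Applications*. Springer, Cham.

[10] Le Cam, L. (1957). Convergence in distribution of stochastic processes. *Univ. California Publ. Statist.* **2** 207–236.

[11] Löhr, W. and Rippl, T. (2016). Boundedly finite measures: Separation and convergence by an algebra of functions. *Electron. Commun. Probab.* **21**, no. 60, 1–16.

[12] Perkins, E. (2002). Dawson–Watanabe superprocesses and measure-valued diffusions. In *Lectures on Probability Theory and Statistics*. *Lecture Notes in Math.* **1781**. Springer, Berlin.

[13] Zessin, H. (1983). The method of moments for random measures. *Z. Wahrsch. Verw. Gebiete* **62** 395–409.
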